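\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Ext}{\bigwedge\nolimits}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Simple weight modules over polynomial vector fields]{A direct proof of the classification of simple weight modules over the Lie algebra of polynomial vector fields}
\author{Claude}
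\date{Autonomous unpublished manuscript}

\begin{abstract}
Grantcharov and Serganova proved that every simple weight module with finite weight multiplicities over the Lie algebra $\W_n$ of polynomial vector fields is the unique simple submodule of a tensor module. We give a short elementary proof, the same for all $n\geq 1$. It uses neither parabolic induction nor twisted localization, and it assumes neither the case $n=1$ nor the classification of bounded modules. The main new tool is a trace identity for weight $\W_1$-modules.
\end{abstract}
\maketitle

\section{Introduction}

The Lie algebras $\W_n=\operatorname{Der}\C[x_1,\dots,x_n]$ form the first of the four series of Cartan type. Their representation theory goes back to A.~Rudakov \cite{R}. Its basic objects are the \emph{tensor modules} $T(P,V)$, which originate in the work of G.~Shen \cite{Sh} and T.~Larsson \cite{L} and are built from a module $P$ over the Weyl algebra and a $\gl(n)$-module $V$. Their submodules were determined by G.~Liu, R.~L\"u, and K.~Zhao \cite{LLZ}.

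Simple weight modules with finite weight multiplicities were classified for $\W_1$ by O.~Mathieu \cite{M1}, and for vector fields on a torus by Y.~Billig and V.~Futorny \cite{BF}. For $\W_n$, the supports were described by I.~Penkov and V.~Serganova \cite{PS}, and the modules with bounded multiplicities were found by Y.~Xue and R.~L\"u \cite{XL}. D.~Grantcharov and V.~Serganova \cite{GS} completed the classification: every such module $M$ is a simple tensor module, or the image of a differential in a de Rham complex, or trivial. The precise statement is Theorem \ref{main} below.

The proof in \cite{GS} starts from the theorem of \cite{PS} that $M$ is a quotient of a parabolically induced module. The bounded modules over the infinite-dimensional Levi subalgebra are then classified and induced back to $\W_n$. This requires the twisted localization of \cite{M2} and the theorem of \cite{XL}, which in turn depends on \cite{M1}. The extension to superalgebras in \cite{CLX} takes the same route.

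In this paper we prove the theorem without any of these results. We work with the \emph{differentiators}, certain quadratic elements of $U(\W_n)$, and proceed in three steps.
\begin{enumerate}
\item If $u\in U(\W_1)$ has weight $1$ and commutes with $\p=d/dx$, then $\p u$ has trace zero on each weight space of any $\W_1$-module with finite weight multiplicities. This identity takes the place of Mathieu's theorem. It implies that differentiators of high order annihilate a bounded $\W_1$-module on which $\p$ is surjective.
\item By testing on one extremal weight vector, we deduce that differentiators of high order annihilate $M$, whether or not $M$ is bounded.
\item Consequently the Billig--Futorny cover of $M$ itself has finite weight multiplicities. It contains a tensor module that maps onto $M$.
\end{enumerate}
Besides textbook Lie theory, we use only the description of the simple weight modules of the Weyl algebra.

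Several ingredients come from earlier work, although we include their proofs. The differentiators, Lemma \ref{calculus}(a), and the cover with its finiteness argument are due to \cite{BF}. They were adapted to bounded $\W_n$-modules in \cite{XL}, which is the closest predecessor of our method and also contains Proposition \ref{WO} and a version of Lemma \ref{calculus}(b). The results of \S\ref{sub} and \S\ref{mult} are from \cite{LLZ} and \cite{GS}, and \S\ref{extremal} is a weak form of the analysis of supports in \cite{PS}. Our notation for differentiators imitates the locality calculus of vertex algebras \cite{K}. Traces on weight spaces are central in \cite{M2}, and cutting an operator by a projection before taking a trace is Tate's device \cite{T}. To our knowledge, the trace identity and the argument of step (2) are new.

Section 2 fixes the notation and gives two rules for computing with differentiators. In Section 3 we describe the tensor modules, state the main theorem, and derive it from the later sections. Sections 4, 5, and 6 carry out the three steps above.

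\section{Preliminaries}

\subsection{Notation and conventions}
We work over $\C$ and write $\OO=\C[x_1,\dots,x_n]$, $\W=\W_n$, and $U=U(\W)$. The Lie algebra $\W$ is simple. The Weyl algebra generated by the $x_i$ and $\p_i$ is denoted by $\D$. Weights of $\W$- and $\D$-modules are taken with respect to $\mathfrak h=\operatorname{Span}\{x_i\p_i\}$, and weights of $\gl(n)$-modules with respect to the $E_{ii}$. They are elements of $\C^n=\bigoplus\C\eps_i$. We write $M^\lambda$ for a weight space and $\supp M$ for the set of weights. For $\alpha\in\Z_{\geq0}^n$ we put $|\alpha|=\sum\alpha_i$. If $M$ is a simple weight $\W$-module with finite weight multiplicities, then so is its restricted dual $M_*=\bigoplus(M^\lambda)^*$.

For a module $M$ over $\W$ or $\D$, let $I^+(M)$, $I^-(M)$, and $I^0(M)$ be the sets of those $i$ for which $\p_i$ is, respectively, not injective, not surjective, and bijective on $M$. When $M$ is understood we drop it and put $|\nu|_\pm=\sum_{i\in I^\pm}\nu_i$.

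\subsection{Simple weight $\D$-modules and shadows}\label{Dmod}
We need two standard facts, see for example \cite[Lemmas 2.1 and 3.5]{XL}. Every nonzero weight $\D$-module has a simple submodule. The simple weight $\D$-modules are the products $P=P_1\otimes\dots\otimes P_n$ in which each $P_i$ is one of
$$\C[x_i],\qquad \C[x_i^{\pm1}]/\C[x_i],\qquad x_i^{\lambda_i}\C[x_i^{\pm1}]\quad(\lambda_i\notin\Z).$$
The three cases correspond to $i\in I^+(P)$, $I^-(P)$, $I^0(P)$. The weight spaces of $P$ are one-dimensional, so $\End_\D P=\C$. Hence the $\D$-submodules of $P\otimes V$, for a vector space $V$, are the $P\otimes V'$ with $V'\subset V$. In particular, the evaluation map $P\otimes\Hom_\D(P,N)\to N$ is injective for every $\D$-module $N$.

A locally ad-nilpotent element acts on a simple module either injectively or locally nilpotently, because the vectors killed by its powers form a submodule. For a simple weight $\gl(n)$-module $V$, the root $\eps_i-\eps_j$ is put in $\Delta_V^I$ if both $E_{ij}$ and $E_{ji}$ are injective on $V$, in $\Delta_V^F$ if neither is, in $\Delta_V^-$ if only $E_{ij}$ is, and in $\Delta_V^+$ if only $E_{ji}$ is. This is the \emph{shadow} of $V$. The shadow of $P$ is defined in the same way, with $x_i\p_j$ in place of $E_{ij}$. Thus the condition
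\begin{equation}\label{shadow}
(\Delta_P^I\sqcup\Delta_P^-)\subset(\Delta_V^F\sqcup\Delta_V^-)
\end{equation}
says that, for $i\neq j$, $E_{ji}$ is locally nilpotent on $V$ whenever $x_i\p_j$ is injective on $P$.

\subsection{Tensor modules}\label{tensor}
A \emph{$(\W,\OO)$-module} is an $\OO$-module with a representation $\rho$ of $\W$ such that $[\rho(X),f]=X(f)$. The operators $x_i$ and $\p_i=\rho(\p_i)$ make it a $\D$-module. For a $\D$-module $P$ and a $\gl(n)$-module $V$, the tensor module $T(P,V)$ is the $(\W,\OO)$-module $P\otimes V$, with $\OO$ acting on $P$ and
\begin{equation}\label{action}
\rho(f\p_j)=f\p_j\otimes1+\sum_i\p_i(f)\otimes E_{ij}.
\end{equation}
If $P$ and $V$ are simple weight modules, then $T(P,V)$ is simple as a $(\W,\OO)$-module. Indeed, a submodule is stable under $\D$ and under $1\otimes E_{ij}=\rho(x_i\p_j)-x_i\p_j$.

The $\gl(n)$-modules $\Ext^k\C^n$, $0\leq k\leq n$, are called \emph{fundamental}. On them $E_{ij}=\xi_i\iota_j$, where $\xi_i$ and $\iota_j$ are exterior multiplication and contraction. Put $\Omega^k=T(P,\Ext^k\C^n)$, $d=\sum\p_i\xi_i$, and $\iota_X=\sum f_j\iota_j$ for $X=\sum f_j\p_j$. As for ordinary differential forms,
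\begin{equation}\label{cartan}
d^2=0,\quad [d,x_i]=\xi_i,\quad \rho(X)=d\iota_X+\iota_Xd,\quad [\rho(X),\iota_{X'}]=\iota_{[X,X']}.
\end{equation}
In particular, $d:\Omega^k\to\Omega^{k+1}$ commutes with $\W$.

\subsection{Differentiators}
Let $y=(y_1,\dots,y_n)$ be a second set of variables, and let $\mathfrak d\subset\C[x,y]$ be the ideal generated by the $x_i-y_i$. For $F=\sum f(x)g(y)$ and $A,B\in\W$ put
$$F\cdot A_xB_y=\sum(fA)(gB)\in U.$$
The space $Z_k$ of \emph{differentiators of order $k$} is the span of these elements with $F\in\mathfrak d^k$. It is spanned by the weight vectors
\begin{equation}\label{span}
(x-y)^\alpha y^\gamma\cdot(\p_a)_x(\p_b)_y,\qquad |\alpha|\geq k,
\end{equation}
whose weights are $\alpha+\gamma-\eps_a-\eps_b$. Since $[X,fA]=X(f)A+f[X,A]$, and since the diagonal action of $X$ on $\C[x,y]$ preserves $\mathfrak d$, we have $[\W,Z_k]\subset Z_k$. So for any $\W$-module $N$, both $Z_kN$ and $\{v\in N\mid Z_kv=0\}$ are submodules.

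We also need a version in one coordinate. Fix $i$, and let each of the letters $s,t,z,w$ stand for $x_i$ in the factor that carries it as a label. Thus $z^aw^b\cdot A_zB_w=(x_i^aA)(x_i^bB)$, and likewise for longer products and arbitrary polynomial coefficients. Put
$$Z_k^i(A,B)=\{(z-w)^k\varphi\cdot A_zB_w\mid\varphi\in\C[z,w]\},\qquad A\circ B=A(x_i)B+B(x_i)A.$$
The product $\circ$ is $\OO$-bilinear, and $[x_iA,B]-[A,x_iB]=-A\circ B$. Therefore
\begin{equation}\label{rule}
(z-w)\varphi(z,w)\cdot(A_zB_w-B_wA_z)=-\varphi(z,z)\cdot(A\circ B)_z.
\end{equation}
This rule also holds inside longer products, with $\varphi$ depending on the other labels. In particular, \emph{adjacent factors $A_z$ and $B_w$ commute if the coefficient is divisible by $(z-w)^2$}. So $Z_k^i(A,B)=Z_k^i(B,A)$ for $k\geq2$.

\begin{lemma}\label{calculus}
Let $e=\p_i$, $k\geq1$, and $A,X\in\W$. Then
\begin{itemize}
\item[(a)] $Z^i_{4k}(e,e)\subset Z_k^i(e,e)\,Z_k^i(e,e)$;
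\item[(b)] $Z^i_{k+2}(A,X\circ e)\subset(\C[x_i]X)\,Z_k^i(A,e)+Z_k^i(A,e)\,(\C[x_i]X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Denote the right-hand side by $R$. For $\varphi\in\C[s,z,t]$ put
$$p=(s-z)^k(w-t)^k(s-w)^k(z-t)^k(z-w)\varphi,\qquad q=(s-z)^{2k}(z-t)^{2k}.$$
Both $p\cdot e_se_ze_we_t$ and $p\cdot e_se_we_ze_t$ lie in $R$. By \eqref{rule} their difference is $-2q\varphi\cdot e_se_ze_t$, which equals $-2q\varphi\cdot e_ze_se_t$. Thus $q\varphi\cdot e_ze_se_t\in R$ for all $\varphi$. As $q$ is symmetric in $s$ and $t$, also $q\varphi\cdot e_ze_te_s\in R$ for all $\varphi$. Take $\varphi=(s-t)\psi(z,s)$ and subtract. By \eqref{rule} we obtain $-2(z-s)^{4k}\psi\cdot e_ze_s\in R$.

(b) For $p=(z-w)^k(s-z)^2(s-w)\varphi(z,w)$, the rule \eqref{rule} gives
\[
p\cdot(X_sA_ze_w-A_ze_wX_s)=p\cdot A_z(X_se_w-e_wX_s)=-(z-w)^{k+2}\varphi\cdot A_z(X\circ e)_w.\qedhere
\]
\end{proof}

\section{Tensor modules and the classification theorem}

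In \S\ref{sub} and \S\ref{mult}, $P$ is a simple weight $\D$-module and $V$ is a simple weight $\gl(n)$-module.

\subsection{Submodules of tensor modules}\label{sub}

\begin{proposition}\label{simple}
If $V$ is fundamental, then $Z_2$ annihilates $T(P,V)$. Otherwise $T(P,V)$ is a simple $\W$-module and is not annihilated by $Z_2$.
\end{proposition}

\begin{proof}
A polynomial $F\in\mathfrak d^2$ vanishes on the diagonal $x=y$ together with its first derivatives. So by \eqref{action}, $F\cdot(\p_i)_x(\p_j)_y$ acts on $T=T(P,V)$ as
$$\sum_q(\p_{y_i}\p_{y_q}F)(x,x)\otimes E_{qj}+\sum_{p,q}(\p_{x_p}\p_{y_q}F)(x,x)\otimes E_{pi}E_{qj}.$$
For $F=(x_a-y_a)(x_b-y_b)G$ this is $G(x,x)\otimes Q_{abij}$, where
$$Q_{abij}=\delta_{ia}E_{bj}+\delta_{ib}E_{aj}-E_{ai}E_{bj}-E_{bi}E_{aj}.$$
Thus $Z_2$ acts as $\OO\otimes Q$, where $Q$ is the span of the $Q_{abij}$. It follows that $\{v\in T\mid Z_2v=0\}$ is a $(\W,\OO)$-submodule, and so is $Z_2Y$ for every $\W$-submodule $Y$. Each of them is $0$ or $T$ by \S\ref{tensor}. If $QV\neq0$, the first one is zero. Then $Y\neq0$ implies $T=Z_2Y\subset Y$, so $T$ is simple.

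It remains to see that $QV=0$ exactly when $V$ is fundamental. Substituting $E_{ij}=\xi_i\iota_j$ gives $Q_{abij}=0$. Conversely, if $QV=0$, then $\supp V\subset\{0,1\}^n$ because $Q_{aaaa}=2(E_{aa}-E_{aa}^2)$. Having finitely many weights, $V$ is a highest weight module with dominant highest weight. This weight must be $(1,\dots,1,0,\dots,0)$.
\end{proof}

\begin{proposition}\label{derham}
For $1\leq k\leq n$, the module $d\Omega^{k-1}$ is nontrivial and is the unique simple submodule of $\Omega^k$. For $0\leq k\leq n$, every nontrivial simple quotient of $\Omega^k$ is isomorphic to $d\Omega^j$ for some $j$ with $0\leq j\leq n-1$.
\end{proposition}

\begin{proof}
Let $k\geq1$. Since $[d,x_i]=\xi_i$, we have $d\Omega^{k-1}\neq0$. Let $Y\subset\Omega^k$ be a submodule. We first observe:
\begin{equation}\label{flat}
\text{if $0\neq\omega\in\Omega^k$ and $d\iota_X\omega\in Y$ for all $X\in\W$, then $d\Omega^{k-1}\subset Y$.}
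\end{equation}
Indeed, $\{\eta\in\Omega^{k-1}\mid d(\OO\eta)\subset Y\}$ is a $(\W,\OO)$-submodule. It contains all $\iota_j\omega$, so it is nonzero and equals $\Omega^{k-1}$.

By \eqref{cartan}, the $X\in\W$ with $d\iota_XY\subset Y$ form an ideal. This ideal contains $\p_j$, since on $\Omega^k$
$$d\iota_j=\sum_a\rho(\p_a)\rho(x_a\p_j)-\Big(\sum_a\rho(x_a\p_a)+n-k\Big)\rho(\p_j).$$
So it is all of $\W$. By \eqref{flat}, every nonzero submodule contains $d\Omega^{k-1}$, which is therefore the unique simple submodule. If it were trivial, its nonzero element $\omega$ would satisfy $d\iota_X\omega=\rho(X)\omega=0$ for all $X$, contradicting \eqref{flat} with $Y=0$.

Finally, the filtration $d\Omega^{k-1}\subset\ker d\subset\Omega^k$, where $\Omega^{-1}=0$, has factors $d\Omega^{k-1}$, $\ker d/d\Omega^{k-1}$, and $d\Omega^k$. The outer two are simple or zero, and $\W$ acts by zero on the middle one by \eqref{cartan}.
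\end{proof}

\subsection{Weight multiplicities of tensor modules}\label{mult}
Only the easy ``only if'' part of the next statement is needed for Theorem \ref{main}. The converse shows that every module listed there does have finite weight multiplicities.

\begin{proposition}\label{finite}
The module $T(P,V)$ has finite weight multiplicities if and only if $V$ has finite weight multiplicities and \eqref{shadow} holds.
\end{proposition}

\begin{proof}
The condition on $V$ is clearly necessary. If $x_i\p_j$ is injective on $P$ and $E_{ji}$ is injective on $V$, take nonzero weight vectors $p\in P$ and $v\in V$. The vectors $(x_i\p_j)^mp\otimes E_{ji}^mv$, $m\geq0$, are linearly independent and have the same weight. So \eqref{shadow} is necessary too.

Conversely, put $I^\pm=I^\pm(P)$ and $I^0=I^0(P)$. By \eqref{shadow}, $E_{ji}$ is locally nilpotent on $V$ when $i\notin I^-$, $j\notin I^+$, and $i\neq j$. The root vectors that lower $|\cdot|_+$ are of this kind and commute, so they kill a common weight vector. By the PBW theorem, $|\nu|_+$ is bounded below on $\supp V$. In the same way $|\nu|_-$ is bounded above. Fix $\lambda$. On $\lambda-\supp P$, the coordinates $\nu_i$ are bounded above for $i\in I^+$ and below for $i\in I^-$. So $(\nu_i)_{i\notin I^0}$ takes finitely many values on $\supp V\cap(\lambda-\supp P)$. The weight spaces of $V$ with one such value add up to a $\gl(|I^0|)$-module that is a direct sum of simple finite-dimensional modules. Their weights lie in one coset of the root lattice, so they all have a weight in common, and there are finitely many summands. Hence $\dim T(P,V)^\lambda<\infty$.
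\end{proof}

\subsection{Statement of the main result}

\begin{theorem}[\cite{GS}]\label{main}
Every simple weight $\W_n$-module $M$ with finite weight multiplicities is isomorphic to the unique simple submodule of a tensor module with finite weight multiplicities. In fact, $M$ belongs to exactly one of the following families.
\begin{itemize}
\item[(i)] The modules $T(P,V)$, where $P$ is a simple weight $\D$-module, $V$ is a simple weight $\gl(n)$-module with finite weight multiplicities that is not fundamental, and $(\Delta_P^I\sqcup\Delta_P^-)\subset(\Delta_V^F\sqcup\Delta_V^-)$.
\item[(ii)] The modules $dT(P,\Ext^k\C^n)$, where $P$ is a simple weight $\D$-module and $0\leq k\leq n-1$.
\item[(iii)] The trivial module $\C$, which is the unique simple submodule of $T(\OO,\Ext^0\C^n)$.
\end{itemize}
\end{theorem}

\begin{proof}
Every nonzero submodule of $T(\OO,\Ext^0\C^n)=\OO$ contains the constants, which settles the trivial module. Let $M$ be nontrivial. By Theorem \ref{local} below, $Z_lM=0$ for some $l$. By Propositions \ref{cover} and \ref{WO} below, $M$ is then a quotient of a tensor module $T(P,V)$ with finite weight multiplicities, where $P$ and $V$ are simple weight modules.

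If $V$ is not fundamental, Propositions \ref{simple} and \ref{finite} give (i). If $V$ is fundamental, Proposition \ref{derham} gives (ii) and shows that $M$ is the unique simple submodule of some $\Omega^{k+1}$. The multiplicities of $\Omega^{k+1}$ are at most $\binom n{k+1}$. The families are disjoint because $Z_2$ annihilates the modules in (ii) and (iii) but none in (i), and the modules in (ii) are nontrivial.
\end{proof}

\section{Traces on weight $\W_1$-modules}

In this section $n=1$. Put $L_k=x^{k+1}\p$, $h=L_0$, and $\mathfrak n=\operatorname{Span}\{L_k\mid k\geq1\}$. Let $U_j$ be the subspace of weight $j$ in $U=U(\W_1)$. The adjoint action of $a\in U$, on $U$ or on the linear operators of a module, is written $a*u$. Thus $X*u=[X,u]$ for $X\in\W_1$.

\subsection{The trace identity}

\begin{lemma}\label{basis}
The elements $(L_{k_1}\cdots L_{k_s})*\p^r$ with $0\leq s\leq r$ and $1\leq k_1\leq\dots\leq k_s$ form a basis of $U$.
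\end{lemma}

\begin{proof}
We have $[L_k,\p]=-(k+1)L_{k-1}$. So the symbol of this element in $S^r(\W_1)$ is a nonzero multiple of $L_{k_1-1}\cdots L_{k_s-1}\p^{r-s}$ plus monomials containing a higher power of $\p$. These leading monomials run once through the monomial basis of $S^r(\W_1)$.
\end{proof}

\begin{lemma}\label{trace}
Let $N$ be a weight $\W_1$-module with finite weight multiplicities. If $u\in U_1$ and $[\p,u]=0$, then $\tr(\p u|_{N^\mu})=0$ for every $\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{basis}, $u=\sum_ra_r*\p^r$ with $a_r\in U(\mathfrak n)$ of weight $r+1$. By the PBW theorem,
$$\p a_r=b_r+c_r\p+c_r'(h+r),\qquad b_r\in U(\mathfrak n)\cap U_r,\quad c_r\in U_{r+1},\quad c_r'\in U_r.$$
Since $\p*\p^r=(h+r)*\p^r=0$, we get $0=\p*u=\sum_rb_r*\p^r$. A monomial of weight $r$ in $U(\mathfrak n)$ has at most $r$ factors. So Lemma \ref{basis} forces $b_r=0$ for all $r$.

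Let $\Pi$ be the projection of $N$ onto $\bigoplus_{j\geq1}N^{\mu+j}$ along the other weight spaces. It commutes with $h$, and $[X,\Pi]$ has finite rank for all $X\in\W_1$. Operators of finite rank form an ideal in $\End N$, so
$$\sum_ra_r*(\Pi\p^r)=\Pi u+F$$
with $F$ of finite rank. Apply $\p*{}$ to both sides. As $b_r=0$ and $(h+r)*(\Pi\p^r)=0$, the result is
$$\sum_rc_r*([\p,\Pi]\p^r)=[\p,\Pi]u+[\p,F].$$
A commutator with an operator of finite rank has trace zero. This applies to $[\p,F]$. It also applies to the left-hand side, because $c_r$ has positive weight and hence lies in $\W_1U$. Therefore $\tr([\p,\Pi]u)=0$. But $[\p,\Pi]u$ equals $\p u$ on $N^\mu$ and vanishes on all other weight spaces.
\end{proof}

\subsection{The ideal generated by the differentiators}
Let $J=UZ_3=Z_3U$ and $J_j=J\cap U_j$. All weights of $Z_3$ are positive, and $U=\C[\p]\,U(x\W_1)=U(x\W_1)\,\C[\p]$, where $U(x\W_1)$ has nonnegative weights. Hence
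\begin{equation}\label{divide}
J_j=\p J_{j+1}=J_{j+1}\p\qquad\text{for }j\leq0.
\end{equation}

\begin{proposition}\label{traceJ}
For $N$ as in Lemma \ref{trace}, every element of $J_0$ has trace zero on every $N^\mu$.
\end{proposition}

\begin{proof}
By \eqref{divide}, and since $U$ is a domain, $\sigma(\p u)=u\p$ defines a linear map $\sigma:J_0\to J_0$. Put $\delta=1-\sigma$. Then $\delta(\p u)=[\p,u]$, so the elements of $\ker\delta$ have trace zero by Lemma \ref{trace}. As $h$ is a scalar on $N^\mu$, it suffices to show that $J_0=\C[h]\ker\delta$.

From $\p\sigma(w)=w\p$ we obtain
$$\p^j\delta^j(w)=(\ad\p)^jw,\qquad\sigma(hw)=(h-1)\sigma(w).$$
The first formula shows that $\delta$ is locally nilpotent. Suppose $\delta^{j+1}w=0$ and put $w'=\delta^jw\in\ker\delta$. The second formula gives $\delta^j(h^jw')=j!\,w'$. So $w-h^jw'/j!$ is killed by $\delta^j$, and we conclude by induction on $j$.
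\end{proof}

\begin{corollary}\label{rankone}
For every $m$ there is $k$ such that $Z_kN=0$ for each weight $\W_1$-module $N$ whose multiplicities are at most $m$ and on which $\p$ is surjective.
\end{corollary}

\begin{proof}
All positive powers of an element of $J_0$ have trace zero on $N^\nu$, so this element is nilpotent there. By Engel's theorem, $J_0^mN^\nu=0$.

For $j>0$ we have $J_jN^{\nu-j}=J_j\p^jN^\nu\subset J_0N^\nu$. For $j<0$ the same inclusion follows from $J_j=J_0\p^{|j|}$. Hence $(JN)^\nu=J_0N^\nu=\p J_1N^\nu$. In particular, $\p$ is surjective on $JN$, and we may iterate to get $(J^mN)^\nu=J_0^mN^\nu=0$. Finally, $Z_k=Z_k^1(\p,\p)$ when $n=1$, so Lemma \ref{calculus}(a) gives $Z_{3\cdot4^m}\subset J^{2^m}\subset J^m$.
\end{proof}

\section{Differentiators on simple $\W_n$-modules}

In this section $M$ is a nontrivial simple weight $\W$-module with finite weight multiplicities. The sets $I^\pm$ and $I^0$ are those of $M$.

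\subsection{An extremal weight}\label{extremal}

\begin{lemma}\label{lines}
If $i\in I^\pm$, then for every $\lambda$ we have $M^{\lambda\mp s\eps_i}=0$ for all large integers $s$. The sets $I^+$ and $I^-$ are disjoint.
\end{lemma}

\begin{proof}
Let $i\in I^+$. Then $\p_i$ is locally nilpotent, so $\p_i^sM^\lambda=0$ for large $s$. If $v\in M^{\lambda-s\eps_i}$ and $\p_iv=0$, then $[\p_i,x_i^2\p_i]=2x_i\p_i$ gives
$$0=\p_i^s(x_i^2\p_i)^sv=\prod_{j=1}^sj(2\lambda_i-2s+j-1)\,v.$$
For large $s$ the product is nonzero. So for some $s_0$, the locally nilpotent operator $\p_i$ is injective on $\bigoplus_{s\geq s_0}M^{\lambda-s\eps_i}$. It preserves this space, which is therefore zero. For $i\in I^-$ apply this to $M_*$, noting that $I^\pm(M_*)=I^\mp(M)$.

If $i\in I^+\cap I^-$, every $\bigoplus_{s\in\Z}M^{\lambda+s\eps_i}$ is a finite-dimensional module over the infinite-dimensional simple Lie algebra $\C[x_i]\p_i$. This subalgebra then acts by zero on $M$, and so does $\W$, being simple. This contradicts our assumption.
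\end{proof}

\begin{lemma}\label{corner}
There is $\mu\in\supp M$ such that $|\nu-\mu|_+\geq0\geq|\nu-\mu|_-$ for all $\nu\in\supp M$.
\end{lemma}

\begin{proof}
For $j\in I^+$ the operator $\p_j$ is surjective, and for $k\in I^-$ the operator $\p_k$ is injective. So $\supp M$ is stable under adding $\eps_j$ and under subtracting $\eps_k$. Fix $\lambda\in\supp M$ and consider the tuples of nonnegative integers $(a_i)_{i\in I^+\cup I^-}$ with
$$\lambda-\sum_{j\in I^+}a_j\eps_j+\sum_{k\in I^-}a_k\eps_k\in\supp M.$$
This set of tuples is closed under decreasing a coordinate, and by Lemma \ref{lines} it meets each axis in a finite set. So it is finite. A maximal tuple gives $\mu\in\supp M$ with $M^{\mu-\eps_j}=M^{\mu+\eps_k}=0$ for all $j\in I^+$ and $k\in I^-$.

A monomial vector field that lowers $|\cdot|_+$ has the form $x^\alpha\p_j$, with $j\in I^+$ and $\alpha_i=0$ for all $i\in I^+$. The operator $\p^\alpha$ is injective on $M$ and maps $(x^\alpha\p_j)M^\mu$ into $M^{\mu-\eps_j}=0$. So all these vector fields kill $M^\mu$. Since $M=UM^\mu$, the PBW theorem gives $|\nu-\mu|_+\geq0$ on $\supp M$. The other inequality is the same statement for $M_*$ and $-\mu$.
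\end{proof}

\subsection{The annihilation theorem}
Fix $\mu$ as in Lemma \ref{corner}.

\begin{lemma}\label{slices}
There is $l$ such that $uM^\mu=0$ for every $u\in Z_l$ of weight $\beta$ with $|\beta|_+=|\beta|_-=0$.
\end{lemma}

\begin{proof}
By a \emph{slice} we mean the sum of the weight spaces of $M$ over a coset of $\sum_{i\in I^0}\Z\eps_i$. The weight spaces in one slice all have the same dimension. Let $\W'$ be the span of the $x^\alpha\p_a$ with $\sum_{j\notin I^0}\alpha_j\leq2$. It maps each slice into a finite sum of slices. So there are finite sums of slices $N_0\subset N_1\subset N_2$ with
$$M^\mu\subset N_0,\qquad\W'N_0\subset N_1,\qquad\W'N_1\subset N_2.$$
For $i\in I^0$, the space $N_2$ is a direct sum of modules $\bigoplus_sM^{\lambda+s\eps_i}$ over $\C[x_i]\p_i\simeq\W_1$. Their multiplicities have a common bound, and $\p_i$ is bijective on them. By Corollary \ref{rankone} there is $k\geq1$ such that $Z_k^i(\p_i,\p_i)N_2=0$ for all $i\in I^0$.

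Fix $i\in I^0$. The space $\W'$ is stable under multiplication by $x_i$, and $X\mapsto X\circ\p_i=X+X(x_i)\p_i$ is a bijection of $\W'$. By Lemma \ref{calculus}(b), the space $Z^i_{k+2}(\p_i,A)=Z^i_{k+2}(A,\p_i)$ kills $N_1$ for all $A\in\W'$. A second application gives
\begin{equation}\label{AB}
Z^i_{k+4}(A,B)N_0=0\qquad\text{for all }A,B\in\W',\ i\in I^0.
\end{equation}

Take $l=n(k+3)+3$. The element $u$ is a linear combination of elements \eqref{span} of weight $\beta$ with $|\alpha|\geq l$. Each of them has $\sum_{j\notin I^0}(\alpha_j+\gamma_j)\leq2$, so $\alpha_i\geq k+4$ for some $i\in I^0$. (If $I^0$ is empty, there are no such elements and $u=0$.) Keeping the factor $(x_i-y_i)^{k+4}$ and expanding the rest into monomials, we write it as a sum of elements that kill $N_0$ by \eqref{AB}.
\end{proof}

\begin{theorem}\label{local}
We have $Z_lM=0$ for some $l$.
\end{theorem}

\begin{proof}
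Take $l$ as in Lemma \ref{slices} and $0\neq v\in M^\mu$. The vectors killed by $Z_l$ form a submodule, so it suffices to show that $Z_lv=0$. Grade $U$ by $\deg\beta=|\beta|_+-|\beta|_-$. By Lemma \ref{corner}, elements of negative degree kill $v$.

Suppose $Z_lv\neq0$. Choose a weight vector $u\in Z_l$ of least degree with $uv\neq0$, and let $\beta$ be its weight. If $X\in\W$ is a weight vector of negative degree, then $X(uv)=[X,u]v=0$ by minimality. Since $uv$ generates $M$, the PBW theorem gives $\deg(\nu-\mu-\beta)\geq0$ for all $\nu\in\supp M$. For $\nu=\mu$ this says $|\beta|_+\leq|\beta|_-$. But $|\beta|_+\geq0\geq|\beta|_-$ by Lemma \ref{corner}. So $|\beta|_+=|\beta|_-=0$, and $uv=0$ by Lemma \ref{slices}, a contradiction.
\end{proof}

\section{Back to tensor modules via the cover}

\subsection{The cover of a simple module}

\begin{proposition}\label{cover}
Let $M$ be a nontrivial simple weight $\W$-module with finite weight multiplicities such that $Z_lM=0$. Then $M$ is a quotient, as a $\W$-module, of a simple weight $(\W,\OO)$-module with finite weight multiplicities.
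\end{proposition}

\begin{proof}
The space $\Hom_\C(\OO,M)$ is a $(\W,\OO)$-module under
$$(f\psi)(g)=\psi(fg),\qquad(X\psi)(g)=X(\psi(g))-\psi(X(g)).$$
For $A\in\W$ and $v\in M$ define $\psi_{A,v}(g)=(gA)v$. Then $f\psi_{A,v}=\psi_{fA,v}$ and $X\psi_{A,v}=\psi_{[X,A],v}+\psi_{A,Xv}$. So the $\psi_{A,v}$ span a nonzero weight $(\W,\OO)$-module $\widehat M$, the \emph{cover} of $M$.

The weight space $\widehat M^\lambda$ is spanned by the $\psi_{x^\alpha\p_a,v}$ with $v\in M^{\lambda-\alpha+\eps_a}$. Suppose $|\alpha|\geq l$ and $\alpha\neq\lambda+\eps_a$. Then $v=Hv$ for some $H\in\mathfrak h$. Choose $\beta\leq\alpha$ with $|\beta|=l$. For every $g\in\OO$, the element $g(x)x^{\alpha-\beta}(x-y)^\beta\cdot(\p_a)_xH_y$ of $Z_l$ kills $v$. This means that
$$\sum_{\gamma\leq\beta}(-1)^{|\gamma|}\binom\beta\gamma\psi_{x^{\alpha-\gamma}\p_a,\,(x^\gamma H)v}=0.$$
The term with $\gamma=0$ is $\psi_{x^\alpha\p_a,v}$, and the others have smaller $|\alpha|$. By induction, $\widehat M^\lambda$ is spanned by the elements with $|\alpha|<l$ or $\alpha=\lambda+\eps_a$. Hence it is finite-dimensional.

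The map $\widehat M\to M$, $\psi\mapsto\psi(1)$, commutes with $\W$, and its kernel contains no nonzero $\OO$-submodule. So every nonzero $(\W,\OO)$-submodule of $\widehat M$ maps onto $M$. Fix $\lambda\in\supp M$ and choose a nonzero $(\W,\OO)$-submodule $N$ with $\dim N^\lambda$ minimal. Then $N^\lambda\neq0$, and every nonzero submodule of $N$ contains $N^\lambda$. The submodule generated by $N^\lambda$ is therefore simple, and it maps onto $M$.
\end{proof}

\subsection{Simple weight $(\W,\OO)$-modules}

\begin{proposition}\label{WO}
A simple weight $(\W,\OO)$-module $N$ with finite weight multiplicities is isomorphic to $T(P,V)$ for a simple weight $\D$-module $P$ and a simple weight $\gl(n)$-module $V$.
\end{proposition}

\begin{proof}
Consider the linear map $\C[x,y]\to\End N$ given by $f(x)g(y)\mapsto f\rho(g\p_j)$. For $\alpha\neq0$, let $\theta_{\alpha,j}$ be the image of $(y-x)^\alpha$. It is an operator of weight $\alpha-\eps_j$. It commutes with $x_i$ because $(y-x)^\alpha$ vanishes on the diagonal, and with $\p_i$ because $\p_{x_i}+\p_{y_i}$ kills $(y-x)^\alpha$. Taylor's formula gives
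\begin{equation}\label{taylor}
\rho(g\p_j)=g\p_j+\sum_{\alpha\neq0}\frac{\p^\alpha(g)}{\alpha!}\,\theta_{\alpha,j}.
\end{equation}
Put $E_{ij}=\theta_{\eps_i,j}=\rho(x_i\p_j)-x_i\p_j$. These operators commute with $\D$. They satisfy the relations of $\gl(n)$, since both the $\rho(x_i\p_j)$ and the $x_i\p_j\in\D$ do.

The commuting elements $x_i\p_i\in\D$ preserve the finite-dimensional weight spaces of $N$, so they have a common eigenvector. By \S\ref{Dmod}, $N$ contains a simple weight $\D$-module $P$. The $\theta_{\alpha,j}$ act on $V=\Hom_\D(P,N)$. By \eqref{taylor}, every subspace $V'\subset V$ stable under them gives a $(\W,\OO)$-submodule $P\otimes V'$ of $N$. Hence $N=P\otimes V$, and $V$ has no such subspaces other than $0$ and $V$.

Each $E_{ii}$ is a difference of commuting diagonalizable operators, so $V$ is a weight $\gl(n)$-module. The operator $\theta_{\alpha,j}$ raises the eigenvalues of $\sum E_{ii}$ by $|\alpha|-1\geq0$. Let $c$ be one of these eigenvalues. The sums of the eigenspaces over $c+\Z_{\geq0}$ and over $c+\Z_{>0}$ are stable under all $\theta_{\alpha,j}$. So the first is $V$ and the second is $0$, that is, $c$ is the only eigenvalue. It follows that $\theta_{\alpha,j}=0$ for $|\alpha|\geq2$. Thus $V$ is a simple $\gl(n)$-module, and \eqref{taylor} becomes \eqref{action}.
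\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
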